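\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{co}[thry]{Corollary}
\newtheorem{lm}[thry]{Lemma}
\newtheorem*{mainth}{Theorem}
\theoremstyle{definition}
\newtheorem{dt}[thry]{Definition}
\newtheorem{re}[thry]{Remark}

\begin{document}

\title{A short proof of the classification of Inoue surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khaled and Teleman showed that an Inoue surface carries only one holomorphic connection, and deduced an explicit classification of the three families of Inoue surfaces. We give a short proof of these results, including the description of the deformation classes of type II and of their moduli spaces $\C^*$ or $\C$. It rests on two observations:
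\begin{enumerate}
\item Every holomorphic tensor field on an Inoue surface lifts to a tensor field with constant coefficients on $H\times\C$.
\item The Heisenberg lattices which occur in types II and III can be described without choosing generators. One computation then decides conjugacy for both types.
\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H$ be the upper half-plane, $U:=H\times\C$, and let $\Aff(U)$ be the group of affine automorphisms of $\C^2$ preserving $U$. Inoue \cite{In} constructed three families of subgroups $\Gamma\subset\Aff(U)$ which act freely and properly discontinuously, and whose quotients are compact surfaces with $b_1=1$, $b_2=0$ and Kodaira dimension $-\infty$. These surfaces are said to be of type I, II or III. Type I is built from a matrix in the set $\mathcal M$ of elements of $\SL(3,\Z)$ with one real eigenvalue $\alpha>1$ and two non-real eigenvalues. Types II ($\varepsilon=1$) and III ($\varepsilon=-1$) are built from an integer $r\in\N^*$ and a matrix in the set $\mathcal N^\varepsilon$ of elements of $\GL(2,\Z)$ with determinant $\varepsilon$ and a real eigenvalue $\alpha>1$.

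Each construction involves further choices, and Khaled and Teleman \cite{KT} determined which choices give the same surface. Similarity of matrices will always mean conjugacy under $\GL(n,\Z)$. For $N\in\mathcal N^\varepsilon$, with a real $\alpha$-eigenvector $a$, put
\begin{align*}
Z^+(N)&:=\{K\in\GL(2,\Z)\mid KN=NK,\ Ka\in\R_{>0}\,a\},\\
\Z_{N,r}&:=\Z^2/\big((I_2-\varepsilon N)\Z^2+r\Z^2\big).
\end{align*}
The \emph{positive centraliser} $Z^+(N)$ acts on the finite group $\Z_{N,r}$ by
\[K*[p]:=[(\det K)Kp].\]
Our purpose is to give a simpler proof of the following result.

\begin{mainth}[Khaled--Teleman]\leavevmode
\begin{enumerate}
\item An Inoue surface has exactly one holomorphic connection. Biholomorphisms between Inoue surfaces lift to elements of $\Aff(U)$, so $U/\Gamma\simeq U/\Gamma'$ exactly when $\Gamma$ and $\Gamma'$ are conjugate in $\Aff(U)$.
\item The type, the similarity class of the matrix and, in types II and III, the integer $r$ are biholomorphism invariants.
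\item Over each similarity class in $\mathcal M$ lie exactly two biholomorphism classes of type I, one for each non-real eigenvalue.
\item The deformation classes of type II over $([N],r)$ correspond bijectively to $\Z_{N,r}/Z^+(N)$. The biholomorphism classes within one deformation class form a copy of $\C^*$ or of $\C$.
\item The biholomorphism classes of type III over $([N],r)$ correspond bijectively to $\Z_{N,r}/Z^+(N)$.
\end{enumerate}
\end{mainth}

We also prove their explicit conjugacy criterion in terms of Inoue's parameters (Theorem \ref{explicit}), their condition distinguishing $\C$ from $\C^*$ (Theorem \ref{typeII}), their finiteness statements (Corollary \ref{finite}), and the fact that $Z^+(N)$ is infinite cyclic (section \ref{appendix}).

Uniqueness of the connection was proved by Klingler \cite[Lemma 4.3]{Kl} among flat torsion-free connections, and by Dumitrescu \cite[Proposition 3.1]{Du} among torsion-free ones. Dumitrescu applies a lemma of Inoue on invariant functions to the coefficients of a tensor, which in type II leads to six coupled functional equations. The general case is obtained in \cite{KT} from the absence of curves and several diagrams of sheaf extensions. We start as Dumitrescu does, and for type I our argument is his. For the other types, a nilpotent operator reduces the system, for tensors of any rank, to one scalar equation with no solution (Proposition \ref{constant}).

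The longest part of \cite{KT} is algebraic. There, several actions on the parameters are constructed and their compatibilities are checked by computation, including a series of congruences modulo $2$. The closest later work is Petcu's study of automorphism groups \cite{Pe}. He uses exponential coordinates on the Heisenberg group, trades Inoue's constants $c_1,c_2$ for a single parameter $e$, and computes normalisers. He also restates the classification in terms of ideals, referring to \cite{KT} for the proof. We use the same coordinates and a variant of his parameter, and Proposition \ref{conj} is close to his normaliser computation. His $e$ depends on a basis, so half-integer corrections remain and odd $r$ needs separate treatment \cite[Lemma 3.2]{Pe}.

These corrections disappear if one takes as origin the quadratic form of Arf invariant one on $(\Z/2)^2$, which is invariant under every change of basis (Definition \ref{deflattice}). Changes of generators then play no role, and conjugations act on $e$ by translations and linear maps. The form is classical, and is used here like a semi-character in the Appell--Humbert theorem. The related fact that $\GL(2,\Z)$ lifts to the automorphism group of the discrete Heisenberg group is due to Kahn, see \cite{Os}. For lattices in the corresponding real solvable group, see \cite{LT}, \cite{GK}.

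No result of \cite{KT} or \cite{Pe} is used below. The classification up to biholomorphism needs from the literature only Inoue's construction. The statements on deformations and on finiteness also use classical theorems, which are stated where they are applied.

\section{Inoue's groups and their lattices}

The elements of $\Aff(U)$ are the maps
\[
g(w,z)=(\mu w+x,\ \lambda w+\nu z+\zeta),\qquad \mu>0,\ x\in\R,\ \nu\in\C^*,\ \lambda,\zeta\in\C.
\]
We write $\mu(g)$, $\lambda(g)$, $\nu(g)$ for the corresponding coefficients. Each of Inoue's groups $\Gamma$ has four generators $g_0,\dots,g_3$, and we put $\Lambda:=\langle g_1,g_2,g_3\rangle$.

\subsection{Groups of type I}

Choose $M\in\mathcal M$, a non-real eigenvalue $\beta$, and eigenvectors $a\in\R^3$, $b\in\C^3$ for $\alpha$, $\beta$. Note that $|\beta|^2=\alpha^{-1}<1$. The vectors $v_i:=(a_i,b_i)$ form a basis of a lattice $L\subset\R\times\C$. With $A:=\diag(\alpha,\beta)$ we have $Av_i=\sum_jm_{ij}v_j$, so $AL=L$. The generators are $g_0:=A$ and the translations $g_i$ by $v_i$.

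\subsection{Groups of types II and III}

Choose $N\in\mathcal N^\varepsilon$, eigenvectors $a,b\in\R^2$ for $\alpha$, $\varepsilon\alpha^{-1}$, and $r\in\N^*$, $p\in\Z^2$, $t\in\C$, with $t=0$ if $\varepsilon=-1$. Put $\sigma:=b_1a_2-b_2a_1$. For a $2\times2$ matrix $K$ let $K^\sharp$ be the column with entries $k_{i1}k_{i2}$. Define $\tilde c,c\in\R^2$ by
\begin{equation}\label{compat}
(\varepsilon I_2-N)\tilde c=\frac\sigma2N^\sharp+\frac\sigma rp,\qquad c_i=\tilde c_i+\frac{a_ib_i}2 .
\end{equation}
This is Inoue's compatibility condition, in the form given to it in \cite{KT}. The generators are
\begin{gather*}
g_0(w,z)=(\alpha w,\ \varepsilon(z+t)),\qquad g_3(w,z)=(w,\ z+\sigma/r),\\
g_i(w,z)=(w+a_i,\ z+b_iw+c_i)\quad(i=1,2).
\end{gather*}
The vectors $v_i:=(a_i,b_i)$ form a basis of a lattice $L\subset\R^2$. With $A:=\diag(\alpha,\varepsilon\alpha^{-1})$ we have $Av_i=\sum_jn_{ij}v_j$, so again $AL=L$.

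For $v=(x,y)$, $v'=(x',y')$ in $\R\times\C$, $s\in\C$, and $D=\diag(\mu,\rho)$ with $\mu>0$, $\rho\in\C^*$, put $\omega(v,v'):=yx'-xy'$ and
\[
h(v,s)(w,z):=\big(w+x,\ z+yw+s+\tfrac12xy\big),\qquad \hat D(w,z):=(\mu w,\ \mu\rho z).
\]
Every element of $\Aff(U)$ has the form $\hat Dh(v,s)$, and
\begin{equation}\label{law}
\begin{split}
h(v,s)h(v',s')&=h\big(v+v',\ s+s'+\tfrac12\omega(v,v')\big),\\
\hat Dh(v,s)\hat D^{-1}&=h(Dv,\ s\det D).
\end{split}
\end{equation}
In this notation $\sigma=\omega(v_1,v_2)$ and
\[
g_0=\hat Ah(0,t),\qquad g_i=h(v_i,\tilde c_i)\quad(i=1,2),\qquad g_3=h(0,\sigma/r).
\]

\subsection{A description without generators}

Fix $\varepsilon$, $\alpha$ and $r$.

\begin{dt}\label{deflattice}
Let $L\subset\R^2$ be a lattice of covolume $\Delta$, and $\delta:=\Delta/r$. Put $\kappa(v):=0$ for $v\in2L$ and $\kappa(v):=\Delta/2$ for $v\in L\setminus2L$. For $e\in\R\times\C$ put
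\[
\Lambda(L,e):=\{h(v,s)\mid v\in L,\ s\in\kappa(v)+\omega(e,v)+\delta\Z\}.
\]
\end{dt}

\begin{lm}\label{lattice}
\begin{enumerate}
\item $\Lambda(L,e)$ is a group, and its commutator subgroup has index $r$ in its centre.
\item $\Lambda(L,e)=\Lambda(L,e')$ if and only if $e'-e\in r^{-1}L$.
\item Conjugation by $h(u,s)$ takes $\Lambda(L,e)$ to $\Lambda(L,e+u)$. For real $D$, conjugation by $\hat D$ takes it to $\Lambda(DL,De)$.
\end{enumerate}
\end{lm}

\begin{proof}
Modulo $\Delta\Z$ we have $-\kappa\equiv\kappa$ and, in any basis of $L$,
\[
\kappa(k_1v_1+k_2v_2)\equiv\tfrac\Delta2(k_1+k_2+k_1k_2).
\]
Hence $\kappa(v+v')\equiv\kappa(v)+\kappa(v')+\frac12\omega(v,v')$. By (\ref{law}), $\Lambda(L,e)$ is a group with centre $h(0,\delta\Z)$ and commutator subgroup $h(0,\Delta\Z)$. The equality in (2) means $\omega(e'-e,L)\subset\delta\Z$, and the claim follows because $\omega/\Delta$ is unimodular on $L$. Statement (3) is immediate from (\ref{law}).
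\end{proof}

Given Inoue's parameters, define $e\in\R^2$ by
\[\omega(e,v_i)=\tilde c_i-\sigma/2\qquad(i=1,2).\]
Since $\sigma=\pm\Delta$, the maps $g_1,g_2,g_3$ lie in $\Lambda(L,e)$ and generate it. Thus $\Gamma$ equals
\[
\Gamma(L,e,t):=\big\langle\Lambda(L,e),\ \hat Ah(0,t)\big\rangle .
\]

We now express $p$ and $Z^+(N)$ in these terms. Put
\[
B:=I_2-A^{-1},\qquad \mathcal E_L:=r^{-1}B^{-1}L,\qquad \mathcal D_L:=\{D=\diag(\mu,\rho)\mid\mu>0,\ DL=L\}.
\]
The equations $Dv_i=\sum_jk_{ij}v_j$ say that $Ka=\mu a$ and $Kb=\rho b$. They therefore define an isomorphism $K\mapsto D_K$ from $Z^+(N)$ to $\mathcal D_L$, which preserves determinants and sends $N$ to $A$. Finally put
\[
J(u):=\frac1\sigma\begin{pmatrix}\omega(u,v_1)\\ \omega(u,v_2)\end{pmatrix},\qquad\text{so that}\quad J(k_1v_1+k_2v_2)=\begin{pmatrix}-k_2\\k_1\end{pmatrix}.
\]

\begin{lm}\label{dictionary}
Fix $N$, $a$, $b$.
\begin{enumerate}
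\item We have $JB=(I_2-\varepsilon N)J$. The map $\pi:=\varepsilon rJB$ induces an isomorphism
\[\mathcal E_L/(r^{-1}L+B^{-1}L)\longrightarrow\Z_{N,r}\]
which turns the action of $D_K^{-1}$ into $[p]\mapsto K*[p]$.
\item The assignment $p\mapsto e$ is a bijection $\Z^2\to\mathcal E_L$, and $\pi(e)\equiv p$ modulo $r\Z^2$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) From $\omega(D_K^{-1}u,v_i)=(\det K)\,\omega(u,D_Kv_i)$ we get $JD_K^{-1}=(\det K)KJ$. This gives the equivariance and, for $K=N$, the formula for $JB$. Since $J(L)=\Z^2$, the linear isomorphism $\pi$ maps $\mathcal E_L$, $r^{-1}L$, $B^{-1}L$ onto $\Z^2$, $(I_2-\varepsilon N)\Z^2$, $r\Z^2$ respectively.

(2) Let $\one$ be the column with both entries $1$. Then $J(e)=\sigma^{-1}\tilde c-\frac12\one$, so (\ref{compat}) gives
\[
\pi(e)=r(\varepsilon I_2-N)J(e)=p+\tfrac r2\big(N^\sharp+N\one-\varepsilon\one\big).
\]
The entries $n_{i1}n_{i2}+n_{i1}+n_{i2}-\varepsilon$ of the last bracket are even, because $n_{i1}$ and $n_{i2}$ are not both even. So $\pi(e)-p$ is an element of $r\Z^2$ independent of $p$.
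\end{proof}

\subsection{Properties shared by the three types}

\begin{re}\label{common}
(1) The map $g_0$ normalises $\Lambda$. In type I this follows from $AL=L$. In types II and III it follows from Lemma \ref{lattice}, as $Ae-e=ABe\in r^{-1}L$. Hence $\Lambda$ and $g_0\Lambda$ are the subsets of $\Gamma$ where $\mu=1$ and $\mu=\alpha$.

(2) The group $\Lambda$ acts cocompactly on each hypersurface $\{\operatorname{Im}w=\mathrm{const}\}$ of $U$. Indeed, it is cocompact in a group acting transitively there: the translation group $\R\times\C$ in type I, and the real Heisenberg group $h(\R^2,\R)$ otherwise.
\end{re}

\begin{lm}\label{similar}
Consider two Inoue groups with the same $A$, and with lattices $L$, $L'$. Their integer matrices are similar if and only if $L'=DL$ for some $D=\diag(\mu,\rho)$ with $\mu>0$, where $\rho\in\C^*$ in type I and $\rho\in\R^*$ otherwise.
\end{lm}

\begin{proof}
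The matrices are similar exactly when $L$ and $L'$ have bases in which $A$ has the same matrix, that is, when $L'=DL$ for a real linear map $D$ commuting with $A$. The maps commuting with $A$ are the diagonal ones; in type I note that a real endomorphism of $\C$ commuting with $\beta$ is complex linear. Replacing $D$ by $-D$ if necessary gives $\mu>0$.
\end{proof}

\section{Holomorphic tensors on Inoue surfaces}

\subsection{Invariant tensors and connections}

The first lemma is due to Inoue \cite[Lemmas 3, 4]{In}.

\begin{lm}\label{Liouville}
A $\Lambda$-invariant holomorphic function $f$ on $U$ is constant.
\end{lm}

\begin{proof}
By Remark \ref{common}(2), $f$ is bounded on each line $\{w\}\times\C$, so it depends only on $w$. The first coordinates of the vectors of $L$ are periods of $f$. They include the numbers $\alpha^{-n}a_i$, so $f$ has arbitrarily small non-zero periods.
\end{proof}

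Let $E$ be the derivation of the algebra of tensors over $\C^2$ given by
\[E\partial_w=\partial_z,\qquad E\partial_z=0,\qquad E\,dz=-dw,\qquad E\,dw=0.\]
It is nilpotent on the tensors of each given rank, and the linear part of $g\in\Lambda$ acts on them as $\exp(\lambda(g)E)$.

\begin{pr}\label{constant}
A $\Lambda$-invariant holomorphic tensor field $F$ on $U$ has constant coefficients. In types II and III it satisfies $EF=0$.
\end{pr}

\begin{proof}
Regard $F$ as a vector-valued function. Invariance means
\[F\circ g=\exp(\lambda(g)E)F\qquad(g\in\Lambda).\]
In type I we have $\lambda=0$ on $\Lambda$, and Lemma \ref{Liouville} applies.

In the other types assume $F\ne0$, and let $n$ be maximal with $E^nF\neq0$. The function $E^nF$ is $\Lambda$-invariant, hence constant, so it suffices to show that $n=0$. If $n\geq1$, choose a linear form $\xi$ with $\xi(E^nF)=1$. Then $f:=\xi(E^{n-1}F)$ satisfies
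\[
f\circ g=f+\lambda(g)\qquad(g\in\Lambda).
\]
The derivative $\partial_zf$ is invariant, hence constant, and it vanishes because $f\circ g_3=f$. So $f$ depends only on $w$. Now $f'$ is invariant too, hence equal to a constant $m$. Taking $g=g_1,g_2$ gives $ma=b$, which contradicts the linear independence of $a$ and $b$.
\end{proof}

\begin{thry}\label{connection}
The only holomorphic connection on the tangent bundle of an Inoue surface is the one induced by the trivial connection $\nabla_0$ of $U\subset\C^2$.
\end{thry}

\begin{proof}
As $\Gamma$ is affine, $\nabla_0$ descends. The lift of another holomorphic connection differs from $\nabla_0$ by a $\Gamma$-invariant section $F$ of $\Omega^1\otimes\Omega^1\otimes\mathcal T$, which is constant by Proposition \ref{constant}. Put $\nu:=\nu(g_0)\in\{\beta,1,-1\}$. Pull-back by $g_0$ multiplies each of the eight basic tensors by one of $\alpha$, $\nu$, $\alpha^2/\nu$, $\nu^2/\alpha$. Since $|\nu|\leq1<\alpha$, only the factor $\nu$ can equal $1$. Thus $F=0$ in types I and III. In type II,
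\begin{align*}
F&=x\,dz\otimes dz\otimes\partial_z+y\,dw\otimes dz\otimes\partial_w+y'\,dz\otimes dw\otimes\partial_w,\\
EF&=(y-x)\,dw\otimes dz\otimes\partial_z+(y'-x)\,dz\otimes dw\otimes\partial_z-(y+y')\,dw\otimes dw\otimes\partial_w,
\end{align*}
and $EF=0$ forces $x=y=y'=0$.
\end{proof}

\subsection{Small deformations in type II}

The next result goes back to Inoue \cite{In}. It is needed only to identify deformation classes, and it also follows from Proposition \ref{constant}. A \emph{family} is a proper holomorphic submersion onto a connected complex manifold. \emph{Deformation equivalence} is the equivalence relation generated by being fibres of one family. We use the completeness theorem \cite{KS}: if the Kodaira--Spencer map of a family is surjective at a fibre $S$, then any family containing $S$ is, near $S$, a pull-back of the given one.

\begin{pr}\label{complete}
Fix all parameters of a type II surface except $t$. The surfaces $S_t$, $t\in\C$, form a family, and every sufficiently small deformation of one of them is again one of them.
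\end{pr}

\begin{proof}
Let $\Gamma$ act on $U\times\C$, with parameter $t$ on $U\times\{t\}$. The diffeomorphism
\[(w,z,t)\mapsto(w,\ z+t\log_\alpha\operatorname{Im}w,\ t)\]
carries the action with constant parameter $0$ to this one, so the quotient is a family over $\C$.

Let $S=S_t$. Proposition \ref{constant} gives $H^0(S,\mathcal T)=\C\partial_z$. It also gives $H^0(S,\Omega^1\otimes\Omega^2)=0$, because $g_0$ has the eigenvalues $\alpha$, $\alpha^2$ on constant tensors of this kind. So $H^2(S,\mathcal T)=0$ by Serre duality. From $b_1=1$, $b_2=0$ we get $c_1^2=c_2=0$, and Riemann--Roch yields $h^1(S,\mathcal T)=1$.

It remains to see that the Kodaira--Spencer class of $\partial_t$ is non-zero. Otherwise there would be a $\Gamma$-invariant holomorphic field $\partial_t+X$ along $U\times\{t\}$, with $X$ tangent to $U$. Then $X$ is $\Lambda$-invariant, so $X\in\C\partial_z$. But $g_0$ sends $\partial_t+X$ to $\partial_t+\partial_z+X$, a contradiction.
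\end{proof}

\section{The classification theorems}

\begin{thry}\label{affine}
Every lift to $U$ of a biholomorphism $U/\Gamma\to U/\Gamma'$ between Inoue surfaces belongs to $\Aff(U)$. Two Inoue surfaces are thus biholomorphic exactly when their groups are conjugate in $\Aff(U)$. In that case they have the same type, the same $A$ and, in types II and III, the same $r$.
\end{thry}

\begin{proof}
By Theorem \ref{connection} a lift preserves $\nabla_0$, so its second derivatives vanish. It conjugates $\Gamma$ to $\Gamma'$, and conversely any conjugating element descends to a biholomorphism.

The homomorphism $(\mu,\nu):\Aff(U)\to\R_{>0}\times\C^*$ has abelian target, so conjugate groups have the same image. The image of $\Gamma$ is infinite cyclic, and its generator with $\mu>1$ is $(\alpha,\beta)$, $(\alpha,1)$ or $(\alpha,-1)$ according to the type. This determines the type and $A$. The kernel $\Lambda$ determines $r$, by Lemma \ref{lattice}(1).
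\end{proof}

\subsection{Surfaces of type I}

\begin{thry}\label{typeI}
The pair $([M],\beta)$ is a complete biholomorphism invariant of surfaces of type I. In particular, each similarity class in $\mathcal M$ gives exactly two biholomorphism classes.
\end{thry}

\begin{proof}
By Theorem \ref{affine}, $\beta$ is an invariant, so we may fix $A$. Suppose $\varphi\Gamma\varphi^{-1}=\Gamma'$ with $\varphi\in\Aff(U)$. By Remark \ref{common}(1), $\varphi$ conjugates $\Lambda$ to $\Lambda'$ and $g_0$ into $g_0\Lambda'$. Its linear part therefore maps $L$ to $L'$ and commutes with $A$, so $[M]=[M']$. Conversely, if $[M]=[M']$, the map $D$ of Lemma \ref{similar} lies in $\Aff(U)$ and conjugates $\Gamma$ to $\Gamma'$.
\end{proof}

\subsection{Conjugacy in types II and III}

By Theorem \ref{affine} we may fix $\varepsilon$, $\alpha$ and $r$. Put $d:=|\det B|=|\det(I_2-\varepsilon N)|$, so that $B^{-1}L\subset d^{-1}L$.

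\begin{pr}\label{conj}
The map $\varphi=\hat Dh(u,s)$ conjugates the Inoue group $\Gamma(L,e,t)$ to the Inoue group $\Gamma(L',e',t')$ if and only if $D$ is real, $L'=DL$, the vector $l:=Bu$ lies in $L$, and
\begin{align}
D^{-1}e'&\equiv e+u &&\text{modulo } r^{-1}L,\label{eq-e}\\
t'/\det D&\equiv t+(\varepsilon-1)s+\kappa(l)+\omega\big(e+\tfrac12u,\ l\big)&&\text{modulo }\delta\Z.\label{eq-t}
\end{align}
\end{pr}

\begin{proof}
By Remark \ref{common}(1), $\varphi$ conjugates the first group to the second exactly when it conjugates $\Lambda(L,e)$ to $\Lambda(L',e')$ and $\hat Ah(0,t)$ into $\hat Ah(0,t')\Lambda(L',e')$. The first requirement implies $DL=L'$, so that $D$ is real. Conjugation by $\hat D^{-1}$ then takes $\Gamma(L',e',t')$ to $\Gamma(L,D^{-1}e',t'/\det D)$, and we may assume $D=I_2$.

By Lemma \ref{lattice} the first requirement is now (\ref{eq-e}). For the second, (\ref{law}) and $A^{-1}u=u-l$ give
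\begin{align*}
h(u,s)\,\hat Ah(0,t)\,h(u,s)^{-1}&=\hat Ah(0,t)\,h(u-l,\varepsilon s)\,h(-u,-s)\\
&=\hat Ah(0,t')\,h\big(-l,\ t-t'+(\varepsilon-1)s-\tfrac12\omega(u,l)\big).
\end{align*}
The last factor lies in $\Lambda(L,e+u)$ if and only if $l\in L$ and its second argument is congruent to $-\kappa(l)-\omega(e+u,l)$ modulo $\delta\Z$. This is (\ref{eq-t}).
\end{proof}

Written in a basis of $L$, this proposition becomes the orbit criterion of \cite{KT}. We record the translation, which will not be needed afterwards.

\begin{thry}\label{explicit}
Write Inoue's parameters as $(a,b,\tilde c,t)$, with $\tilde c_1,\tilde c_2,t$ taken modulo $\frac\sigma r\Z$, and with $t$ omitted in type III. For a row $k\in\Z^2$, $K\in\GL(2,\Z)$ and $(\mu,\rho)\in\R_{>0}\times\R^*$ put $m:=(I_2-\varepsilon N)^{-1}\binom{-k_2}{k_1}$ and
\begin{align*}
k\cdot(a,b,\tilde c,t)&:=\big(a,\ b,\ \tilde c+\sigma m,\ t+k\tilde c+\tfrac\sigma2(k_1k_2+km)\big),\\
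K\cdot(a,b,\tilde c,t)&:=\big(Ka,\ Kb,\ K\tilde c+\tfrac\sigma2K^\sharp,\ t\big),\\
(\mu,\rho)\cdot(a,b,\tilde c,t)&:=(\mu a,\ \rho b,\ \mu\rho\tilde c,\ \mu\rho t).
\end{align*}
These formulae define an action of $(\R_{>0}\times\R^*)\times(\GL(2,\Z)\ltimes(\Z/d\Z)^2)$, where $K$ acts on rows by $k\mapsto kK^{-1}$. Two parameter systems give conjugate groups, or equivalently biholomorphic surfaces, exactly when they lie in one orbit.
\end{thry}

\begin{proof}
A parameter system is the same as an Inoue group $\Gamma(L,e,t)$ together with a basis $(v_1,v_2)$ of $L$; one reads off $\tilde c_i$ from $h(v_i,\tilde c_i)\in\Lambda$. For $l=k_1v_1+k_2v_2$ we have
\[g_1^{k_1}g_2^{k_2}=h(l,\ k\tilde c+\tfrac\sigma2k_1k_2).\]
Hence the second formula is a change of basis in a fixed group, and $\kappa(l)+\omega(e,l)\equiv k\tilde c+\frac\sigma2k_1k_2$. For $u=B^{-1}l$ we have $J(u)=m$ and $\omega(u,l)=\sigma km$. By (\ref{eq-e}) and (\ref{eq-t}), the first formula is then conjugation by $h(u,s)$, where $s$ is arbitrary in type II and solves (\ref{eq-t}) in type III. The third formula is conjugation by $\hat D$.

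The group laws follow from this description, since a change of basis replaces the coordinates $k$ of $l$ by $kK^{-1}$, while $\hat D$ leaves them unchanged. If $k\in d\Z^2$ then $u\in L$, so we may take $h(u,s)\in\Lambda$, and $k$ acts trivially. The last assertion is Proposition \ref{conj}.
\end{proof}

By Proposition \ref{conj} and Lemma \ref{similar}, the class $[N]$ is a biholomorphism invariant. From now on fix $N$, $a$, $b$, and hence $L$. Any group $\Gamma(L',e',t')$ over $([N],r)$ has $L'=DL$ for some $D$, and is conjugate to
\begin{equation}\label{normalise}
\Gamma(L,\ D^{-1}e',\ t'/\det D).
\end{equation}
It is therefore enough to compare the surfaces $S_{p,t}:=U/\Gamma(L,e,t)$, where $p\in\Z^2$ and $e\in\mathcal E_L$ correspond as in Lemma \ref{dictionary}. That lemma gives:

\begin{re}\label{orbits}
Let $K\in Z^+(N)$. Congruence (\ref{eq-e}) with $D=D_K^{-1}$ has a solution $u\in B^{-1}L$ if and only if $[p']=K*[p]$ in $\Z_{N,r}$.
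\end{re}

\subsection{Surfaces of type II}

Let $\mathscr Q$ be the set of biholomorphism classes of type II over $([N],r)$. As in \cite{KT}, it carries the quotient topology from the space of all parameters $(N',p',a',b',t')$ with $[N']=[N]$, in which $N'$ and $p'$ are discrete. In (\ref{normalise}), $D$ can locally be chosen to depend continuously on $(a',b')$, and $D^{-1}e'$ is then locally constant. So the same topology is induced by the map $\Z^2\times\C\to\mathscr Q$, $(p,t)\mapsto[S_{p,t}]$.

\begin{thry}\label{typeII}
\begin{enumerate}
\item Sending $S_{p,t}$ to the orbit of $[p]$ identifies the set of connected components of $\mathscr Q$ with $\Z_{N,r}/Z^+(N)$.
\item The component containing $S_{p,t}$ is the quotient of $\C/\delta\Z$ by a finite group of holomorphic automorphisms. It is isomorphic to $\C$ if
\begin{equation}\tag{C}
(I_2+K)p\in(I_2-N)\Z^2+r\Z^2\ \text{ for some $K\in Z^+(N)$ with $\det K=-1$,}
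\end{equation}
and to $\C^*$ otherwise.
\item The components of $\mathscr Q$ are full deformation classes.
\end{enumerate}
\end{thry}

\begin{proof}
(1) By Proposition \ref{conj} and Remark \ref{orbits}, $S_{p,t}\simeq S_{p',t'}$ implies that $[p]$ and $[p']$ lie in one orbit. Conversely, suppose they do, and choose $D\in\mathcal D_L$, $u\in B^{-1}L$ satisfying (\ref{eq-e}). By (\ref{eq-t}), for every $t$ we have $S_{p,t}\simeq S_{p',t'}$ with
\begin{equation}\label{tmap}
t'=(\det D)(t+\tau),\qquad\tau:=\kappa(l)+\omega\big(e+\tfrac12u,\ l\big).
\end{equation}
Thus $\mathscr Q$ is the topological sum, over one $p$ for each orbit, of quotients of the connected spaces $\{p\}\times\C$.

(2) Fix $p$. The groups $\Gamma(L,e,t)$ are parameterised bijectively by $t\in\C/\delta\Z$. By Proposition \ref{conj}, an element of $\Aff(U)$ which conjugates one of them to another permutes all of them, according to (\ref{tmap}). These permutations form a group $\Phi$, and the component is $(\C/\delta\Z)/\Phi$. Since $e\in(rd)^{-1}L$ and $u\in d^{-1}L$, we have $\tau\in\frac\delta{2d}\Z$. As $\det D=\pm1$, the group $\Phi$ is finite.

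If $\Phi$ contains exactly $n$ translations, the quotient by them is $\C^*$, with coordinate $\eta=\exp(2\pi int/\delta)$. By Remark \ref{orbits}, $\Phi$ has further elements exactly when some $K$ of determinant $-1$ fixes $[p]$, which is condition (C). They then induce a single involution $\eta\mapsto\eta_0/\eta$, whose quotient is $\C$, with coordinate $\eta+\eta_0/\eta$.

(3) By Proposition \ref{complete}, the surfaces in one component are fibres of one family. Conversely, consider a family with a fibre of type II. We use two classical theorems:
\begin{itemize}
\item the plurigenera are constant in a family of compact surfaces \cite{Ii};
\item a surface with $b_1=1$, $b_2=0$ and Kodaira dimension $-\infty$ is an Inoue surface or a Hopf surface, that is, a surface covered by $\C^2\setminus\{0\}$ \cite{Ko}, \cite{Bo}, \cite{LYZ}, \cite{Te}.
\end{itemize}
All fibres are diffeomorphic, so their universal covers are contractible, and the two theorems show that they are Inoue surfaces.

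Type II is characterised by $\Gamma$ having a non-trivial centre. Indeed, a central element acts trivially on $L$, so it lies in $\Lambda$. Its image in $L$ is fixed by $A$, hence is zero. It is therefore trivial in type I, and a power of $g_3$ in the other types, where $g_0g_3g_0^{-1}=g_3^\varepsilon$.

So all fibres are of type II. By Proposition \ref{complete}, the pair $([N],r)$ and the component of a fibre are locally constant on the base, hence constant.
\end{proof}

\subsection{Surfaces of type III}

\begin{thry}\label{typeIII}
Sending $S_{p,0}$ to the orbit of $[p]$ identifies the set of biholomorphism classes of type III over $([N],r)$ with $\Z_{N,r}/Z^+(N)$.
\end{thry}

\begin{proof}
For $\varepsilon=-1$, congruence (\ref{eq-t}) can always be solved for $s$. The claim follows from Proposition \ref{conj} and Remark \ref{orbits}.
\end{proof}

This completes the proof of the theorem stated in the introduction.

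\begin{co}\label{finite}
Fix the characteristic polynomial of the matrix and, in types II and III, the integer $r$. There are then finitely many biholomorphism classes of types I and III, and finitely many deformation classes of type II. In type I their number is twice the number of ideal classes of $\Z[\alpha]$.
\end{co}

\begin{proof}
The polynomial is monic of degree at most $3$, has constant term $\pm1$, and does not vanish at $\pm1$. So it is irreducible over $\Q$. By the Latimer--MacDuffee theorem \cite{LM}, the similarity classes of integer matrices with this characteristic polynomial correspond bijectively to the classes of non-zero ideals of the order $\Z[\alpha]$. An order has finitely many such classes \cite[Chapter 2]{BoSh}. Now apply Theorems \ref{typeI}, \ref{typeII} and \ref{typeIII}.
\end{proof}

\section{Appendix: The structure of \texorpdfstring{$Z^+(N)$}{Z+(N)}}\label{appendix}

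The following argument is the usual one for units of real quadratic orders; compare the appendix of \cite{KT}.

\begin{pr}
For $N\in\mathcal N^\varepsilon$, the group $Z^+(N)$ is infinite cyclic, and it maps isomorphically onto the centraliser of the image of $N$ in $\PGL(2,\Z)$.
\end{pr}

\begin{proof}
Consider the homomorphism $\mathcal D_L\to\R_{>0}$, $\diag(\mu,\pm\mu^{-1})\mapsto\mu$. If $\diag(1,-1)$ preserved $L$, then $L$ would contain a non-zero vector $v$ on the first axis, and $A^{-n}v\to0$ would contradict discreteness. So the homomorphism is injective. Its image contains $\alpha$, and is discrete because a bounded set of endomorphisms of $L$ is finite. Hence $Z^+(N)\simeq\mathcal D_L\simeq\Z$.

Since $N$ has non-zero trace, $KNK^{-1}=\pm N$ forces $KN=NK$. In that case exactly one of $\pm K$ belongs to $Z^+(N)$.
\end{proof}

\end{document}
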